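\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathtools,tikz-cd,hyperref}

\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\bA}{\overline{\mathcal A}}
\newcommand{\PE}{\mathbf{PE}}
\newcommand{\sdot}{S_\bullet}
\newcommand{\sw}{S^w_\bullet}
\newcommand{\mono}{\rightarrowtail}
\newcommand{\epi}{\twoheadrightarrow}
\newcommand{\cl}[1]{\langle #1\rangle}
\DeclareMathOperator{\Ar}{Ar}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator*{\hocolim}{hocolim}
\newcommand{\op}{\mathrm{op}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
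\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{const}[thm]{Construction}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title{Waldhausen constructions with weak equivalences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Exact categories, proto-exact $\infty$-categories and exact functors are known to have nerves that are augmented stable double Segal spaces. We extend this comparison to categories with weak equivalences and prove its converse. Every augmented stable double Segal space is the nerve of an ordinary augmented proto-exact category with weak equivalences, and the nerve is an equivalence of homotopy theories. We also determine exactly which $2$-Segal spaces arise in the presence of Waldhausen's saturation axiom, or of a zero object.
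\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Waldhausen's $\sdot$-construction \cite{Wal85} turns a category with exact sequences and weak equivalences into a simplicial space, from which its algebraic $K$-theory is defined. For an exact category whose weak equivalences are the isomorphisms, this simplicial space is $2$-Segal \cite{DK19,GKT18a}.

Bergner, Osorno, Ozornova, Rovelli, and Scheimbauer define a generalized $\sdot$-construction, which is an equivalence from augmented stable double Segal spaces to $2$-Segal spaces \cite{BOORS21a}. In \cite{BOORS21b} they compare it with the older constructions. They attach a nerve to each exact category, stable $\infty$-category, proto-exact $\infty$-category, and exact functor. They prove that these nerves are augmented stable double Segal spaces, and that the generalized construction returns the familiar one in each case.

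That comparison leaves out weak equivalences. It also goes in one direction only, since many augmented stable double Segal spaces are not nerves of any of the four kinds. Here we show that the converse holds once the weak equivalences are put back. Our input is an augmented proto-exact category $\cA$, in which a class of null objects plays the role of the zero object, together with a subcategory $w$ satisfying a gluing axiom and its dual. It has a nerve $N^w\cA$ and a Waldhausen construction $\sw\cA$, given by $[n]\mapsto|wS_n\cA|$. We first extend the comparison to this setting, in Theorems~\ref{thm:nerve} and~\ref{thm:compare}.

\begin{thmA}
Let $\cA$ be an augmented proto-exact $\infty$-category with weak equivalences. If the functor $d_1\colon wS_2\cA\to wS_1\cA$ lifts paths, or if both $d_0$ and $d_2$ do, then $N^w\cA$ is an augmented stable double Segal space. Whenever $N^w\cA$ is such a space, its generalized $\sdot$-construction is equivalent to $\sw\cA$.
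\end{thmA}

Lifting paths is an elementary condition (Definition~\ref{def:lift}). It is automatic when $w$ consists of the equivalences, which gives the four cases of \cite{BOORS21b}. Let us call $\cA$ \emph{$2$-Segal} if its nerve is an augmented stable double Segal space. Our main result, proved in Theorems~\ref{thm:all} and~\ref{thm:sat}, says that nothing is left outside the comparison.

\begin{thmB}
Consider small ordinary augmented proto-exact categories with weak equivalences, localized at the exact functors that induce weak equivalences of nerves. The nerve induces equivalences of $\infty$-categories
\begin{enumerate}
\item from the $2$-Segal ones to all augmented stable double Segal spaces;
\item from the saturated $2$-Segal ones to the complete augmented stable double Segal spaces;
\item from the pointed saturated $2$-Segal ones to the complete pointed stable double Segal spaces.
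\end{enumerate}
\end{thmB}

Here \emph{saturated} refers to the two-out-of-three property, and \emph{complete} means that the augmentation is an inclusion of components. Completeness is forced by saturation, and also by the presence of a zero object. In particular, a reduced $2$-Segal space is the Waldhausen construction of an ordinary proto-exact category with weak equivalences if and only if its degenerate edge lies in a contractible component. The situation is summarized below, where every horizontal arrow is an equivalence of homotopy theories.
{\small
\[
\begin{tikzcd}[row sep=small, column sep=small]
\text{$2$-Segal categories} \ar[r,"N^w"] & \text{aug.\ stable double Segal} \ar[r,"\sdot"] & \text{$2$-Segal spaces}\\
\text{saturated} \ar[u,hook]\ar[r] & \text{complete} \ar[u,hook]\ar[r] & \text{complete}\ar[u,hook]\\
\text{saturated, pointed} \ar[u,hook]\ar[r] & \text{complete, pointed} \ar[u,hook]\ar[r] & \text{complete, reduced}\ar[u,hook]
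\end{tikzcd}
\]
}

One may ask for a description of the input that does not itself mention a Segal condition. We show in Theorem~\ref{thm:rezk} that the hypothesis of Theorem~A provides one for Rezk complete spaces, a class that contains all the examples of \cite{BOORS21b}.

\begin{thmC}
A simplicial space is a Rezk complete $2$-Segal space if and only if it is weakly equivalent to $\sw\cA$ for an ordinary, possibly large, augmented proto-exact category $\cA$ whose weak equivalences have the two-out-of-six property and for which $d_1$ lifts paths.
\end{thmC}

The categories built for Theorem~B need not satisfy the lifting condition, and those built for Theorem~C are not pointed in general. We do not know whether a zero object and the lifting condition can always be had together. As usual for proto-exact categories, we do not ask for pushouts along arbitrary maps. We could not: in a Waldhausen category, coproducts make any two edges the spine of a $2$-simplex.

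Several earlier papers are close to this one. Augmented proto-exact $\infty$-categories are due to Penney \cite{Pen17}, and a nerve for them is anticipated in \cite{BOORS21b}. Carawan \cite{Car24} studies the $2$-Segal maps of $wS_\bullet$ for Waldhausen categories. Calle and Sarazola \cite{CS24} give $2$-Segal criteria for squares categories, and observe that these realize every reduced $2$-Segal set. Bergner, Shapiro, and Zakharevich \cite{BSZ26} recognize CGW categories among pointed stable double Segal spaces. Theorems~B and~C are analogues for $2$-Segal spaces of the theorems of Barwick and Kan on relative categories \cite{BK12} and on partial model categories \cite{BK11}. Our small models are Grothendieck constructions in the manner of Thomason \cite{Tho79}. The proof of Theorem~C uses the factorization system on an edgewise subdivision described by Hackney \cite{Hac23}.

After some background, we treat weak equivalences in general. We then realize arbitrary simplicial spaces, and refine the construction to the saturated and pointed cases. The last section proves Theorem~C. An appendix collects standard results and three deferred proofs.

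\section{Augmented stable double Segal spaces}

A \emph{space} is a simplicial set, and weak equivalences of diagrams of spaces are taken levelwise. An \emph{$\infty$-category} is a quasi-category. We identify an ordinary category with its nerve, and write $|\cC|$ when $\cC$ is regarded as a space.

A simplicial space $X$ is \emph{$2$-Segal} if its path spaces $P^\triangleleft X=X([0]\star -)$ and $P^\triangleright X=X(-\star[0])$ are Segal spaces \cite[Theorem 6.3.2]{DK19}. It is \emph{reduced} if $X_0$ is contractible. Let $\Sigma$ be $\Delta\times\Delta$ with a new terminal object $[-1]$, and define $p\colon\Sigma\to\Delta$ by $p([q],[r])=[q+1+r]$ and $p[-1]=[0]$.

\begin{defn}[\cite{BOORS21a}]
A $\Sigma^{\op}$-diagram of spaces $Y$ is an \emph{augmented stable double Segal space} if
\begin{enumerate}
\item it is Segal in each of its two simplicial directions;
\item the two maps $Y_{1,1}\to Y_{1,0}\times^h_{Y_{0,0}}Y_{0,1}$, taking a square to its span and to its cospan, are weak equivalences;
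\item the target map $Y_{-1}\times^h_{Y_{0,0}}Y_{0,1}\to Y_{0,0}$ on horizontal morphisms out of $Y_{-1}$ is a weak equivalence, and so is the source map $Y_{1,0}\times^h_{Y_{0,0}}Y_{-1}\to Y_{0,0}$ on vertical morphisms into $Y_{-1}$.
\end{enumerate}
It is \emph{pointed} if $Y_{-1}$ is contractible. The \emph{generalized $\sdot$-construction} is the derived right adjoint of $p^*$.
\end{defn}

\begin{thm}[\cite{FGKPW21,BOORS21a}; see also \cite{KM25}]\label{thm:boors}
Every $2$-Segal space $X$ is unital, meaning that $s_i\colon X_n\to X_{n+1}$ is the homotopy pullback of $s_0\colon X_0\to X_1$ along the edge $(i,i+1)$. The functor $p^*$ is an equivalence from the $\infty$-category of $2$-Segal spaces to that of augmented stable double Segal spaces, with inverse the generalized $\sdot$-construction.
\end{thm}

The two path spaces of $X$ are the zeroth row and column of $p^*X$. Hence $X$ is $2$-Segal if and only if $p^*X$ is an augmented stable double Segal space. We use two notions of completeness, both from \cite{GKT18b}.

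\begin{defn}
An edge of $X$ is \emph{trivial} if its class in $\pi_0X_1$ is in the image of $s_0$. We call $X$ \emph{complete} if $s_0\colon X_0\to X_1$ is a weak equivalence onto the space of trivial edges. It is \emph{Rezk complete} if moreover every $3$-simplex with trivial edges $02$ and $13$ has trivial edge $01$. An augmented stable double Segal space $p^*X$ is \emph{complete} if $X$ is.
\end{defn}

\begin{lem}\label{lem:triv}
Let $X$ be a complete $2$-Segal space.
\begin{enumerate}
\item[(a)] For a surjection $\theta\colon[n]\to[k]$, the map $\theta^*\colon X_k\to X_n$ is a weak equivalence onto the components in which every edge $(i,i+1)$ with $\theta(i)=\theta(i+1)$ is trivial.
\item[(b)] If the edge $01$ or the edge $12$ of a $2$-simplex is trivial, the other two edges have the same class in $\pi_0X_1$. So if two edges are trivial, all three are.
\end{enumerate}
\end{lem}

\begin{proof}
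For an elementary degeneracy, (a) is unitality combined with completeness, and the general case follows by composition. Part (b) is the case $n=2$, $k=1$.
\end{proof}

For a poset or simplicial set $K$, let $X(K)$ be the space whose $m$-simplices are the maps $K\to X_{\bullet,m}$. Let $X^{k,l}\subset X([k]\times[l])$ be the union of the components in which all edges $(i,s)\to(i,t)$ are trivial. We call $X$ \emph{tame} if the map $X_k\to X^{k,l}$ induced by the projection is a weak equivalence for all $k$ and $l$. The next lemma is proved in the appendix.

\begin{lem}\label{lem:tame}
A Reedy fibrant complete $2$-Segal space is tame.
\end{lem}

\section{The $\sdot$-construction with weak equivalences}

We begin with the input, which is a version of Penney's notion \cite{Pen17}.

\begin{defn}
An \emph{augmented proto-exact $\infty$-category} is an $\infty$-category $\cA$ with a class of \emph{null objects}, closed under equivalence, and two subcategories containing the equivalences. Their morphisms are the \emph{admissible monomorphisms} $\mono$ and the \emph{admissible epimorphisms} $\epi$. A square is \emph{exact} if it is bicartesian, its horizontal maps are admissible monomorphisms, and its vertical maps are admissible epimorphisms. We require the following.
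\begin{enumerate}
\item[(E1)] For each object $A$, the space of maps $O\mono A$ with $O$ null is contractible, and so is the space of maps $A\epi O$ with $O$ null.
\item[(E2)] Each span $C\twoheadleftarrow A\mono B$ and each cospan $C\mono D\twoheadleftarrow B$ extends to an exact square.
\end{enumerate}
We call $\cA$ \emph{pointed} if it has a zero object and the null objects are the zero objects. In that case it is proto-exact in the sense of \cite{DK19,BOORS21b}.
\end{defn}

\begin{defn}
A subcategory $w$ of $\cA$ containing the equivalences is a subcategory of \emph{weak equivalences} if the following hold.
\begin{enumerate}
\item[(W1)] A map of exact squares that is in $w$ on the span, or on the cospan, is in $w$ at the fourth corner.
\item[(W2)] Given $A\to A'$ in $w$ and $O\mono A$, $O'\mono A'$ with $O,O'$ null, the space of completions to a commutative square by a map $O\to O'$ in $w$ is contractible. The dual condition holds for admissible epimorphisms.
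\end{enumerate}
We call $\cA$ \emph{saturated} if $w$ has the two-out-of-three property. An \emph{exact functor} preserves null objects, admissible maps, exact squares and weak equivalences.
\end{defn}

Axiom (W2) is automatic in the pointed case.

\subsection{The nerve}

Let $S_n\cA\subset\Fun(\Ar[n],\cA)$ be the full subcategory of diagrams $(A_{ij})_{i\le j}$ such that each $A_{ii}$ is null and the square on $A_{ik},A_{il},A_{jk},A_{jl}$ is exact for all $i\le j\le k\le l$. Let $\Gr_{q,r}\cA\subset\Fun([q]\times[r],\cA)$ be the full subcategory of grids of exact squares, with admissible epimorphisms in the first direction and admissible monomorphisms in the second. A prefix $w$ denotes the subcategory of objectwise weak equivalences. The \emph{extension axiom} says that a morphism of $S_2\cA$ that is in $w$ at all entries other than $02$ is also in $w$ at $02$.

\begin{defn}
The \emph{Waldhausen construction} $\sw\cA$ is the simplicial space $[n]\mapsto|wS_n\cA|$. The \emph{nerve} is given by
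\[ (N^w\cA)_{q,r}=|w\Gr_{q,r}\cA|,\qquad (N^w\cA)_{-1}=|wS_0\cA|, \]
with augmentation the inclusion of the null objects.
\end{defn}

The hypothesis of our first theorem is modeled on Dold's weak covering homotopy property.

\begin{defn}\label{def:lift}
An isofibration $\pi\colon\cX\to\cY$ \emph{lifts paths forward} if there is a functor on $\cX\times_\cY\cY^{[1]}$ assigning to each pair $(x,\,u\colon\pi x\to y)$ a diagram $x\leftarrow\tilde x\to x'$ in $\cX$ that lies over $\pi x\xleftarrow{\id}\pi x\xrightarrow{u}y$. It \emph{lifts paths} if both $\pi$ and $\pi^{\op}$ lift paths forward.
\end{defn}

Since equivalences can be lifted, this property is invariant under equivalence of isofibrations. The face maps $wS_2\cA\to wS_1\cA$ are isofibrations.

\begin{thm}\label{thm:nerve}
If $d_1\colon wS_2\cA\to wS_1\cA$ lifts paths, or if both $d_0$ and $d_2$ do, then $N^w\cA$ is an augmented stable double Segal space.
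\end{thm}

We need two lemmas. The first replaces homotopy pullbacks by strict ones, and is proved in the appendix.

\begin{lem}\label{lem:sharp}
If $\pi$ lifts paths, then every strict pullback square of simplicial sets along $\pi$ is homotopy cartesian as a square of spaces.
\end{lem}

\begin{lem}\label{lem:grid}
Restriction to the entries $A_{ij}$ with $i\le q<j$ is an equivalence $wS_{q+1+r}\cA\to w\Gr_{q,r}\cA$. Hence there is a natural weak equivalence $p^*\sw\cA\to N^w\cA$.
\end{lem}

\begin{proof}
We first consider the spaces of objects. Starting from a grid, add the columns $j=q,\dots,0$ in turn. For each, choose $A_{jj}\mono A_{j,j+1}$ with null source, and fill the column upwards by pullbacks. Then add the rows $i=q+1,\dots,q+1+r$ in turn. For each, choose $A_{i-1,i}\epi A_{ii}$ with null target, and fill the row by pushouts. Each step is a contractible choice, by (E1), (E2) and \cite[Proposition 4.3.2.15]{Lur09}. Since exact squares can be pasted, the diagrams so obtained are precisely the objects of $S_{q+1+r}\cA$.

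By (W1) and (W2), the full subcategory of $\Fun([1],\cA)$ on the weak equivalences is augmented proto-exact, with the objectwise structure. The first paragraph, applied to it, gives the equivalence on spaces of morphisms.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nerve}]
By Lemma~\ref{lem:grid} it suffices to show that $\sw\cA$ is $2$-Segal. The same lemma identifies $P^\triangleleft wS_\bullet\cA$ with $w\Gr_{0,\bullet}\cA$, which consists of chains of admissible monomorphisms and is a Segal object in $\infty$-categories. Thus for $n\ge3$ the functors
\begin{align*}
wS_n&\to wS_{\{0,1,2\}}\times_{wS_{\{0,2\}}}wS_{\{0,2,\dots,n\}},\\
wS_n&\to wS_{\{0,\dots,n-1\}}\times_{wS_{\{0,n-1\}}}wS_{\{0,n-1,n\}}
\end{align*}
are equivalences. The first pullback is along $d_1\colon wS_2\to wS_1$ and the second is along $d_2$. If either functor lifts paths, Lemma~\ref{lem:sharp} shows that the corresponding pullbacks are homotopy pullbacks of spaces. By induction on $n$, the simplicial space $P^\triangleleft\sw\cA$ is then Segal. Dually, $P^\triangleright\sw\cA$ is Segal if $d_1$ or $d_0$ lifts paths.
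\end{proof}

\subsection{Comparing $\sdot$-constructions with weak equivalences}

\begin{thm}\label{thm:compare}
The nerve $N^w\cA$ is an augmented stable double Segal space if and only if $\sw\cA$ is $2$-Segal. In that case the generalized $\sdot$-construction of $N^w\cA$ is naturally equivalent to $\sw\cA$.
\end{thm}

\begin{proof}
Combine Lemma~\ref{lem:grid} with Theorem~\ref{thm:boors} and the observation that follows it.
\end{proof}

\begin{ex}
If $w$ consists of the equivalences, the face maps are Kan fibrations and so lift paths. This covers exact categories, stable $\infty$-categories and proto-exact $\infty$-categories.

It also covers an exact functor $f$ between exact categories. Let $\cA_f$ be the category of objects $a$ of the source equipped with an exact sequence $b_0\mono b_1\epi f(a)$. The null objects are those with $a=0$. An admissible monomorphism is invertible on $b_0$ and an admissible monomorphism on $a$. An admissible epimorphism is invertible on $b_1$ and an admissible epimorphism on $a$. Admissible subobjects and quotients of an object then correspond to those of $a$, and the resulting squares are bicartesian componentwise. So $\cA_f$ is augmented proto-exact, and $S_\bullet\cA_f$ is equivalent to the relative $\sdot$-construction of $f$.
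\end{ex}

\begin{ex}
In an abelian category, let $w$ consist of the maps with kernel and cokernel in a fixed Serre subcategory. Then $d_1$ lifts paths, by taking images and preimages of subobjects.

Next take a saturated exact category satisfying the extension axiom. Suppose that maps factor functorially as an admissible monomorphism followed by a weak equivalence, and dually, as they do for chain complexes and quasi-isomorphisms. Then $d_2$ lifts paths: forward by pushout, and backward by factoring $A'\to A\mono B$. Dually, $d_0$ lifts paths.
\end{ex}

We close the section with the constraints that the axioms place on $\sw\cA$. Call $A$ \emph{acyclic} if the map $O\mono A$ from a null object is in $w$.

\begin{prop}\label{prop:acyclic}
Suppose that $\cA$ is saturated or pointed.
\begin{enumerate}
\item[(a)] The simplicial space $\sw\cA$ is complete, and its trivial edges are the acyclic objects.
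\item[(b)] An admissible monomorphism with acyclic cokernel is in $w$, and so is an admissible epimorphism with acyclic kernel.
\item[(c)] If $w$ has the two-out-of-six property, then $\sw\cA$ is Rezk complete.
\end{enumerate}
\end{prop}

\begin{proof}
Let $O\mono A\epi O'$ be an object of $S_1\cA$. If $O\to A$ is in $w$, then so is $O\to O'$ by (W2). Apply (W1) to the map of exact squares induced by the map of spans
\[ (O\twoheadleftarrow O\mono A)\longrightarrow(O'\twoheadleftarrow A\mono A). \]
It shows that $A\to O'$ is in $w$. The converse is dual, so acyclicity is a self-dual notion.

Let $A\to B$ be in $w$, with $A$ acyclic. The weak equivalence $O_A\to B$ factors as $O_A\to O_B\mono B$. The first map is in $w$ by (W2), and is an equivalence if $\cA$ is pointed. So $B$ is acyclic. Dually, if $B$ is acyclic then so is $A$. The acyclic objects therefore form a union of components of $wS_1\cA$. On these components there is a natural weak equivalence $s_0d_1\to\id$, and $d_1s_0=\id$. This proves (a).

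For (b), let $A\mono B$ have acyclic cokernel $C$. Apply (W1) to the map of cospans $(O\mono C\twoheadleftarrow B)\to(C\mono C\twoheadleftarrow B)$. The other assertion is dual.

For (c), take an object of $S_3\cA$ with $A_{02}$ and $A_{13}$ acyclic. Then $A_{00}\to A_{02}$ and $A_{01}\to A_{03}$ are in $w$, and hence so is $A_{00}\to A_{01}$.
\end{proof}

By (c), the nerve of a nontrivial group is a $2$-Segal set that comes from none of the four inputs of \cite{BOORS21b}.

\section{The $\sdot$-construction for ordinary categories}

Let $\PE$ be the category of small ordinary augmented proto-exact categories with weak equivalences, and exact functors. An \emph{$S$-equivalence} is an exact functor inducing a weak equivalence on $\sw$, or equivalently on $N^w$. Together with Theorem~\ref{thm:boors} and Lemma~\ref{lem:grid}, the following gives part (1) of Theorem~B.

\begin{thm}\label{thm:all}
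The functor $\sw$ induces an equivalence from the localization of $\PE$ at the $S$-equivalences to the $\infty$-category of simplicial spaces. Likewise, the localization of the full subcategory of $2$-Segal objects is equivalent to the $\infty$-category of $2$-Segal spaces.
\end{thm}

In particular, Theorem~\ref{thm:nerve} would be false without some hypothesis.

\subsection{The category of intervals}

By a \emph{rectangle} we mean a poset $[k]\times[l]$, and we regard $[k]$ as the rectangle $[k]\times[0]$. Maps of rectangles are arbitrary order-preserving maps. Fix a simplicial space $X$.

\begin{const}
Let $I$ be the following category. An object $\sigma$ consists of a rectangle $P_\sigma$, an integer $m_\sigma\ge 0$, and an $m_\sigma$-simplex of $X(P_\sigma)$, also written $\sigma$. A morphism $\sigma\to\sigma'$ is a pair of order-preserving maps $\alpha\colon P_\sigma\to P_{\sigma'}$ and $\beta\colon[m_\sigma]\to[m_{\sigma'}]$ that pulls $\sigma'$ back to $\sigma$. We denote it simply by $\alpha$. For $x\le y$ in $P_\sigma$, let $\cl{x,y}\in\pi_0X_1$ be the class of the corresponding edge of $\sigma$. Note that $\cl{\alpha x,\alpha y}=\cl{x,y}$.

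For a rectangle $Q$, let $T_Q$ be the category of pairs $(\sigma,f\colon Q\to P_\sigma)$. Its morphisms $(\sigma,f)\to(\sigma',f')$ are the $\alpha\colon\sigma\to\sigma'$ with $\alpha f\le f'$. Let $T^0_Q$ be the subcategory of morphisms with $\alpha f=f'$. We abbreviate $T_{[k]}$ to $T_k$.

The \emph{category of intervals} is $\cA(X)=T_1$, with objects written $(\sigma;x,y)$. Such an object is null if $x=y$. A morphism $\alpha\colon(\sigma;x,y)\to(\sigma';x',y')$ is
\begin{itemize}
\item an admissible monomorphism if $\alpha$ is invertible in $I$ and $\alpha x=x'$;
\item an admissible epimorphism if $\alpha$ is invertible in $I$ and $\alpha y=y'$;
\item a weak equivalence if $\alpha x=x'$ and $\alpha y=y'$.
\end{itemize}
\end{const}

An object $(\sigma,f)$ of $T_k$ gives a diagram $(i,j)\mapsto(\sigma;fi,fj)$, which we call \emph{standard}.

\begin{prop}\label{prop:AX}
The category $\cA(X)$ is an object of $\PE$. Passing to standard diagrams gives equivalences $T_k\to S_k\cA(X)$ and $T_k^0\to wS_k\cA(X)$, natural in $[k]$ and in $X$.
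\end{prop}

\begin{proof}
Up to unique isomorphism, the only admissible monomorphism from a null object to $(\sigma;x,y)$ has source $(\sigma;x,x)$. The dual statement also holds, which gives (E1). Every span or cospan as in (E2) is isomorphic to one contained in a square
\begin{equation}\label{eq:square}
\begin{tikzcd}[row sep=small]
(\sigma;x,y)\ar[r,tail]\ar[d,two heads]&(\sigma;x,y')\ar[d,two heads]\\
(\sigma;x',y)\ar[r,tail]&(\sigma;x',y')
\end{tikzcd}
\qquad x\le x'\le y\le y'.
\end{equation}
A cocone on the span with vertex $(\tau;a,b)$ is a single $\alpha\colon\sigma\to\tau$ with $\alpha x'\le a$ and $\alpha y'\le b$. So the square is a pushout. A cone on the cospan is a single $\alpha\colon\tau\to\sigma$ with $\alpha a\le x$ and $\alpha b\le y$. So it is also a pullback.

A map between two squares \eqref{eq:square} is given by a single $\alpha$, and any three corners involve all of $x,x',y,y'$. This gives (W1). In (W2), the unique filler is given by the same $\alpha$ as the weak equivalence.

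A map between standard diagrams is likewise given by a single $\alpha$, so $T_k\to S_k\cA(X)$ is fully faithful. An object of $S_k\cA(X)$ is determined up to isomorphism by its top row (Lemma~\ref{lem:grid}), and every such row is isomorphic to a standard one. The assertion about $T_k^0$ follows.
\end{proof}

\begin{lem}\label{lem:eval}
There is a weak equivalence $\lambda_Q\colon|T^0_Q|\to X(Q)$, natural in $Q$ and $X$.
\end{lem}

\begin{proof}
The functor $(\sigma,f)\mapsto f^*\sigma$ takes $T^0_Q$ to the category of simplices of $X(Q)$. It has a section $\tau\mapsto(\tau,\id_Q)$, and the maps $f\colon(f^*\sigma,\id_Q)\to(\sigma,f)$ form a natural transformation. So it is a homotopy equivalence. Compose it with the last vertex map of Theorem~\ref{thm:std}(a).
\end{proof}

\subsection{Comparing the homotopy theories}

The next lemma, whose proof is in the appendix, lets us evaluate a Waldhausen construction on a rectangle.

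\begin{lem}\label{lem:Ar}
For a poset $P$, a compatible family of functors $\Ar[n]\to\cC$, indexed by the maps $[n]\to P$, extends uniquely to a functor $\Ar(P)\to\cC$.
\end{lem}

\begin{prop}\label{prop:counit}
For $\cD$ in $\PE$ there is a natural $S$-equivalence
\[ \varepsilon\colon\cA(\sw\cD)\longrightarrow\cD. \]
\end{prop}

\begin{proof}
Let $X=\sw\cD$. By Lemma~\ref{lem:Ar}, an object $\sigma$ of $I$ is a functor $F_\sigma\colon\Ar(P_\sigma)\times[m_\sigma]\to\cD$. Its restriction along any $[n]\to P_\sigma$ is a chain of morphisms in $wS_n\cD$. Put $\varepsilon(\sigma;x,y)=F_\sigma(x,y;m_\sigma)$, and send a morphism $(\alpha,\beta)$ to
\[ F_\sigma(x,y;m_\sigma)=F_{\sigma'}(\alpha x,\alpha y;\beta m_\sigma)\longrightarrow F_{\sigma'}(x',y';m_{\sigma'}). \]
This functor preserves null objects, admissible maps, the squares \eqref{eq:square}, and weak equivalences. The composite $T^0_k\to wS_k\cA(X)\to wS_k\cD$ sends $(\sigma,f)$ to the last vertex of $f^*\sigma$, so it is the map $\lambda_{[k]}$. Now apply Proposition~\ref{prop:AX} and Lemma~\ref{lem:eval}.
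\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
We have natural weak equivalences
\[ X\longleftarrow|T^0_\bullet|\longrightarrow\sw\cA(X)\qquad\text{and}\qquad\cA(\sw\cD)\longrightarrow\cD. \]
By the first zigzag, $\cA(-)$ takes weak equivalences to $S$-equivalences. So $\cA(-)$ and $\sw$ induce inverse equivalences of localizations. The functors and the zigzags restrict to the $2$-Segal objects.
\end{proof}

\section{The $\sdot$-construction for saturated and pointed categories}

We now prove parts (2) and (3) of Theorem~B, in the following form.

\begin{thm}\label{thm:sat}
After localization at the $S$-equivalences, $\sw$ induces equivalences
\begin{enumerate}
\item[(a)] from the saturated $2$-Segal objects of $\PE$ to the complete $2$-Segal spaces;
\item[(b)] from the pointed saturated $2$-Segal objects of $\PE$ to the complete reduced $2$-Segal spaces.
\end{enumerate}
Both statements remain true if the extension axiom is imposed as well.
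\end{thm}

By Proposition~\ref{prop:acyclic}, these functors take values in complete spaces. We build their inverses by enlarging the weak equivalences of $\cA(X)$, and then collapsing the null objects.

\subsection{The saturated category of intervals}

Let $X$ be a complete $2$-Segal space. Let $wT_k\subset T_k$ consist of the morphisms $\alpha\colon(\sigma,f)\to(\sigma',f')$ for which every class $\cl{\alpha fi,f'i}$ is trivial. Let $\cA^s(X)$ be $\cA(X)$ with $wT_1$ as its weak equivalences.

By Lemma~\ref{lem:triv}(b), $wT_1$ is a subcategory with the two-out-of-three property, and its morphisms preserve the class $\cl{x,y}$. The defining condition is imposed on $x$ and $y$ separately. Hence (W1), (W2) and the extension axiom hold, by the argument of Proposition~\ref{prop:AX}, and $wT_k\to wS_k\cA^s(X)$ is an equivalence.

\begin{prop}\label{prop:sat}
If $X$ is tame, the inclusion $|T^0_k|\to|wT_k|$ is a weak equivalence for all $k$.
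\end{prop}

\begin{proof}
Let $W(\sigma)$ be the poset of maps $f\colon[k]\to P_\sigma$, where $f\preceq f'$ means that $f\le f'$ and all $\cl{fi,f'i}$ are trivial. Then $wT_k$ is the Grothendieck construction $\int_IW$. Write $W_l(\sigma)$ for the set of $l$-simplices of $W(\sigma)$. Theorem~\ref{thm:std}(b) and an interchange of homotopy colimits give
\[ |wT_k|\simeq\hocolim_{[l]\in\Delta^{\op}}\ \Bigl|\int_IW_l\Bigr|. \]
The category $\int_IW_l$ is the part of $T^0_{[k]\times[l]}$ lying over $X^{k,l}$. By Lemma~\ref{lem:eval} and tameness, this simplicial space is homotopically constant in $l$. Its zeroth term is $|T^0_k|$.
\end{proof}

Waldhausen constructions are usually not Reedy fibrant, so we check separately that they are tame.

\begin{prop}\label{prop:satcounit}
Let $\cD$ be a saturated $2$-Segal object of $\PE$, and let $X=\sw\cD$. Then $X$ is tame, and $\varepsilon\colon\cA^s(X)\to\cD$ is an $S$-equivalence.
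\end{prop}

\begin{proof}
By Lemma~\ref{lem:Ar}, $X(P)$ is the nerve of a category of functors $F\colon\Ar(P)\to\cD$ and natural weak equivalences. If $F(x,x')$ and $F(y,y')$ are acyclic, then the map
\begin{equation}\label{eq:UV}
F(x,y)\mono F(x,y')\epi F(x',y')
\end{equation}
is in $w$, by Proposition~\ref{prop:acyclic}(b). Thus $\varepsilon$ preserves the enlarged weak equivalences.

Let $P=[k]\times[l]$ and $r(i,t)=(i,0)$. The relation $r\le\id$ gives a map $r^*F\to F$, natural in $F$. For $F$ in $X^{k,l}$ its components have the form \eqref{eq:UV}, so they are in $w$. Therefore restriction to $[k]\times\{0\}$ is a homotopy inverse of $X_k\to X^{k,l}$, and $X$ is tame. The last assertion follows from Propositions~\ref{prop:counit} and~\ref{prop:sat}.
\end{proof}

\subsection{The pointed category of intervals}

Assume now that $X$ is a complete reduced $2$-Segal space. Call a morphism $\alpha\colon(\sigma;x,y)\to(\sigma';x',y')$ \emph{null} if $\alpha y\le x'$. A composite with a null morphism, on either side, is null. We can therefore form a category $\bA(X)$ with the same objects as $\cA(X)$, whose morphisms $A\to B$ are the non-null ones together with a single zero morphism. There is a functor $\cA(X)\to\bA(X)$ sending null morphisms to zero, and the null objects become precisely the zero objects.

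The admissible monomorphisms of $\bA(X)$ are the images of those of $\cA(X)$, together with all maps from zero objects. The admissible epimorphisms are defined dually.

\begin{lem}\label{lem:bar}
The category $\bA(X)$ is proto-exact. Every object of $S_k\bA(X)$ is isomorphic to a standard one, and every nonzero morphism between standard objects comes from a morphism of $T_k$.
\end{lem}

\begin{proof}
Every span or cospan is again isomorphic to one contained in a square \eqref{eq:square}. The horizontal maps of this square are monic in $\bA(X)$, since nullity does not depend on the second coordinate of the target. Dually, the vertical maps are epic. So only the existence part of the two universal properties needs proof.

Consider compatible maps $g$ from $(\sigma;x,y')$ and $h$ from $(\sigma;x',y)$ to $(\tau;a,b)$, not both zero. If $h=\alpha$ is nonzero, then so is its restriction to $(\sigma;x,y)$. Hence $g=\alpha$ as well, and $\alpha$ defines the required map from $(\sigma;x',y')$. If $h=0$ and $g=\alpha$, then $\alpha y\le a$. Hence $\alpha x'\le a$, and again $\alpha$ defines the required map. So the square is a pushout.

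Now consider compatible maps $g$ to $(\sigma;x,y')$ and $h$ to $(\sigma;x',y)$ from $(\tau;a,b)$, not both zero. If $h=\alpha$ is nonzero, then $g=\alpha$. If $h=0$ and $g=\alpha$, then $\alpha b\le x'\le y$. In both cases $\alpha$ defines the required map to $(\sigma;x,y)$. So the square is a pullback.

The claim about objects follows from the top row, as before. A morphism $\phi\colon(\sigma,f)\to(\sigma',f')$ of standard diagrams is determined by $\phi_{0k}$, because the structure maps are monic or epic. Suppose that $\phi_{0k}=\alpha$ is nonzero. The restriction of $\alpha$ to $(\sigma;f0,fi)$ factors through $\phi_{0i}$. If this restriction is zero, then $\alpha fi\le f'0$. Otherwise $\phi_{0i}=\alpha$. In both cases $\alpha fi\le f'i$, so $\alpha$ is a morphism of $T_k$ and induces $\phi$.
\end{proof}

A weak equivalence of $\cA^s(X)$ may be null, and saturation then forces many other maps to be weak equivalences. The following notion controls this. Call a class in $\pi_0X_1$ a \emph{unit} if it is the class of the edge $01$ in a $3$-simplex whose edges $02$ and $13$ are trivial. By Lemma~\ref{lem:triv}(b), the edges $01$, $03$ and $23$ of such a simplex have the same class. So the notion is unchanged when the order of the vertices is reversed. The trivial class is a unit.

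\begin{lem}\label{lem:units}
Let $X$ be a complete reduced $2$-Segal space.
\begin{enumerate}
\item[(a)] If two specified edges of a $2$-simplex are units, then so is the third, and its class is determined by theirs.
\item[(b)] For units $a_1,\dots,a_k$, the subspace of $X_k$ in which each edge $0j$ has class $a_j$ is contractible.
\item[(c)] Let $u\le v\le v'$ and $u\le u'\le v'$ in $P_\sigma$, and suppose that $\cl{u,v}=\cl{u',v'}$ is a unit. Then $\cl{u,u'}$ is trivial if and only if $\cl{v,v'}$ is.
\end{enumerate}
\end{lem}

\begin{proof}
We work in the Segal space $P^\triangleleft X$. Its objects are the edges of $X$. A morphism $a\to b$ is a $2$-simplex with edges $01$ and $02$ equal to $a$ and $b$, and we write $b/a$ for the edge $12$. By Lemma~\ref{lem:triv}(a), the trivial edge $0$ is initial, and a morphism has trivial quotient exactly when it lies in the component of an identity. Thus $a$ is a unit if and only if it is a retract of $0$, that is, if and only if it is initial.

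For a unit $a$ we therefore obtain a map $q_a\colon X_1\to X_1$, $b\mapsto b/a$. If $b$ is also a unit, consider the $4$-simplex $a\to b\to a\to b$. Its edges $13$ and $24$ are trivial, so its face $1234$ shows that $b/a$ is a unit. In particular $a'=0/a$ is a unit. The $3$-simplex $a\to0\to b$, which depends on $b$ through a contractible choice, has as face $123$ a morphism $a'\to b/a$ with quotient $b$. Hence $q_{a'}q_a\simeq\id$. Since the same holds with $a'$ in place of $a$, the maps $q_a$ and $q_{a'}$ are inverse equivalences, and both preserve units.

This proves (a) when the edge $01$ is one of the two units, and the remaining case follows by reversing the order. The equivalence $q_a$ takes the component of $a$ to that of $0$, which is contractible. Mapping spaces between initial objects are contractible too, so (b) follows from the Segal condition.

For (c), suppose that $\cl{v,v'}$ is trivial. Then $\cl{u,v'}=\cl{u,v}=\cl{u',v'}$. Comparing the triangle $(u,u',v')$ with a degenerate one, we see from (a) that $\cl{u,u'}$ is trivial. The converse is dual.
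\end{proof}

Write $\cl A=\cl{x,y}$ for $A=(\sigma;x,y)$. We declare a map $A\to B$ of $\bA(X)$ to be a \emph{weak equivalence} if it is the image of a weak equivalence of $\cA^s(X)$, or if $\cl A=\cl B$ is a unit. Weak equivalences preserve the class. A null weak equivalence of $\cA^s(X)$ gives a $3$-simplex $\alpha x\le\alpha y\le x'\le y'$, which exhibits $\cl A$ as a unit. So \emph{a weak equivalence whose class is not a unit is nonzero}.

\begin{prop}\label{prop:bar}
With these weak equivalences, $\bA(X)$ is a pointed saturated object of $\PE$ satisfying the extension axiom. If $X$ is tame, then $\cA^s(X)\to\bA(X)$ is an $S$-equivalence.
\end{prop}

\begin{proof}
Suppose that two of $g$, $h$ and $hg$ are weak equivalences. The three objects involved then have the same class. If it is a unit, all three maps are weak equivalences. If it is not, then $g$ and $h$ are nonzero, and two-out-of-three in $\cA^s(X)$ applies.

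Let $\phi\colon(\sigma,f)\to(\sigma',f')$ be a morphism of standard objects of $S_k\bA(X)$. Define two symmetric relations on $[k]$. For $i\le j$, write $i\sim j$ if $\phi_{ij}$ is a weak equivalence, and $i\approx j$ if $\cl{fi,fj}=\cl{f'i,f'j}$ is a unit. By Lemma~\ref{lem:units}(a), $\approx$ is an equivalence relation. If $\phi=0$, put $J=\emptyset$. Otherwise $\phi$ comes from some $\alpha$, and we let $J$ be the set of $i$ for which $\cl{\alpha fi,f'i}$ is trivial. In both cases
\begin{equation}\label{eq:rel}
i\sim j\quad\Longleftrightarrow\quad i\approx j\ \text{ or }\ i,j\in J.
\end{equation}
By Lemma~\ref{lem:units}(c), $J$ is a union of $\approx$-classes. Hence $\sim$ is an equivalence relation.

For $k=2$ this is the extension axiom. A map of exact squares extends to a morphism of $S_3\bA(X)$ by taking kernels and cokernels, and the corners of the square are then the entries $02$, $03$, $12$, $13$. Any three of these pairs connect $\{0,1,2,3\}$, so (W1) follows.

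It remains to show that $wT_k\to wS_k\bA(X)$ is a weak homotopy equivalence when $X$ is tame. Both categories split according to the classes $a_j$ of the entries $0j$, and we treat each part separately.

Suppose that some $a_j$ is not a unit. For a weak equivalence $\phi$, the relation $\approx$ has at least two classes, so \eqref{eq:rel} forces $J=[k]$. Thus $\phi$ comes from $wT_k$, and it does so uniquely because $\phi_{0j}\ne0$. On this part the functor is an equivalence of categories.

Suppose that all $a_j$ are units. The part of $wT_k$ is contractible, by Proposition~\ref{prop:sat} and Lemmas~\ref{lem:eval} and~\ref{lem:units}(b). By Lemma~\ref{lem:units}(a), the part of $wS_k\bA(X)$ is a full subcategory of $S_k\bA(X)$, and it is nonempty. The zero morphisms form a natural transformation from its identity functor to a constant functor, so it is contractible as well.
\end{proof}

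\begin{prop}\label{prop:barcounit}
Let $\cD$ be a pointed saturated $2$-Segal object of $\PE$, and let $X=\sw\cD$. Then $\varepsilon$ induces an $S$-equivalence $\bA(X)\to\cD$.
\end{prop}

\begin{proof}
A null morphism factors through the null object $(\sigma';x',x')$, so $\varepsilon$ descends to $\bA(X)$. To see that the induced functor preserves weak equivalences, we show that every map $\phi\colon B\to C$ of $\cD$ between objects of the same unit class $a$ is in $w$.

There is an object of $S_3\cD$ with $A_{02}$ and $A_{13}$ acyclic and $A_{01}$ of class $a$. The map $A_{01}\mono A_{03}\epi A_{23}$ is in $w$ by Proposition~\ref{prop:acyclic}(b), and it is zero because it factors through $A_{22}$. By two-out-of-three, whether the zero map $0_{B,C}$ lies in $w$ depends only on the components of $B$ and $C$ in $w\cD$. So all zero maps between objects of class $a$ are in $w$. Since $0_{C,C}\circ\phi=0_{B,C}$, so is $\phi$.

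The functor is then an $S$-equivalence by Propositions~\ref{prop:satcounit} and~\ref{prop:bar}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sat}]
Let $X\to X^{f}$ be a functorial Reedy fibrant replacement. Let $\Phi$ denote $\cA^s$ in case (a) and $\bA$ in case (b). We claim that $X\mapsto\Phi(X^f)$ is inverse to $\sw$. By Lemmas~\ref{lem:tame} and~\ref{lem:eval} and Propositions~\ref{prop:sat} and~\ref{prop:bar}, there are natural weak equivalences
\[ X\longrightarrow X^f\longleftarrow|T^0_\bullet|\longrightarrow\sw\Phi(X^f), \]
where $T^0_\bullet$ is formed for $X^f$. For $X=\sw\cD$, both $X$ and $X^f$ are tame. Propositions~\ref{prop:satcounit} and~\ref{prop:barcounit} then give natural $S$-equivalences
\[ \cD\longleftarrow\Phi(X)\longrightarrow\Phi(X^f). \]
All terms lie in the subcategories under consideration, and the values of $\Phi$ satisfy the extension axiom.
\end{proof}

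\begin{cor}
A reduced $2$-Segal space is the Waldhausen construction of an ordinary proto-exact category with weak equivalences if and only if it is complete. In particular, every stable or proto-exact $\infty$-category has the same nerve, up to weak equivalence, as such a category.
\end{cor}

\begin{proof}
Combine Proposition~\ref{prop:acyclic}(a) with Theorem~\ref{thm:sat}(b).
\end{proof}

\begin{rmk}
The bar construction of a connected, non-contractible simplicial group is a reduced $2$-Segal space that is not complete. It is realized by Theorem~\ref{thm:all}, but by no pointed or saturated category.
\end{rmk}

\section{The $\sdot$-construction for arrow categories}

In this section we prove Theorem~C. We allow large categories, and form their nerves in a larger universe.

\begin{thm}\label{thm:rezk}
A simplicial space is a Rezk complete $2$-Segal space if and only if it is weakly equivalent to $\sw\cA$ for an ordinary augmented proto-exact category $\cA$ whose weak equivalences have the two-out-of-six property and for which $d_1$ lifts paths.
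\end{thm}

The condition is sufficient by Theorems~\ref{thm:nerve} and~\ref{thm:compare} and Proposition~\ref{prop:acyclic}(c). For the converse we use categories of the following kind.

\begin{ex}\label{ex:arrow}
Let $\cC$ be a category, with a subcategory $w$ containing the isomorphisms. In $\Ar(\cC)$, let the null objects be the isomorphisms of $\cC$. Let the admissible monomorphisms be the maps invertible on sources, and the admissible epimorphisms the maps invertible on targets. Spans and cospans both correspond to chains $x\to x'\to y\to y'$, and the resulting squares are bicartesian componentwise. So $\Ar(\cC)$ is augmented proto-exact. As in Proposition~\ref{prop:AX}, the componentwise weak equivalences satisfy (W1) and (W2), and $wS_k\Ar(\cC)\simeq w\cC^{[k]}$. Thus $\sw\Ar(\cC)$ is Rezk's classification diagram of $(\cC,w)$ \cite{Rez01}.
\end{ex}

\subsection{The edgewise subdivision}

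Fix a Reedy fibrant Rezk complete $2$-Segal space $X$. Its edgewise subdivision
\[ Z_n=X([n]^{\op}\star[n])=X_{2n+1} \]
is a Segal space \cite{BOORS20}. A morphism of $Z$ is a $3$-simplex of $X$, going from its edge $12$ to its edge $03$. Let $L$ be the class of morphisms with trivial edge $23$, and $R$ the class with trivial edge $01$. Restriction to the second join factor is a map $\ell\colon Z\to X$, and $L$ is the preimage of the trivial edges under $\ell$. Hence $L$ is closed under composition and has the two-out-of-six property. By symmetry, so does $R$.

The next lemma is essentially contained in \cite{HK22} and \cite[\S4]{Hac23}; we include the short argument.

\begin{lem}\label{lem:ofs}
The Segal space $Z$ is complete, and so defines an $\infty$-category $\cQ$. Both $(L,R)$ and $(R,L)$ are factorization systems on $\cQ$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:triv}(a), $s_0\colon Z_0\to Z_1$ is a weak equivalence onto $L\cap R$. By two-out-of-six, every invertible morphism lies in $L\cap R$. So $Z$ is complete.

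Composition is the map $X_5\to X_3$ given by the face $0235$. A map in $L$ followed by a map in $R$ is a $5$-simplex with trivial edges $01$ and $34$. A map in $R$ followed by a map in $L$ is a $5$-simplex with trivial edges $12$ and $45$. In each case the face $0235$ is a section of the surjection $[5]\to[3]$ collapsing the two edges. By Lemma~\ref{lem:triv}(a), every morphism has a contractible space of factorizations of each kind. Now apply Theorem~\ref{thm:std}(d).
\end{proof}

Let $\cW_k\subset\Fun([k],\cQ)$ be the subcategory of maps that are objectwise in $L$.

\begin{prop}\label{prop:W}
There is an equivalence $|\cW_k|\simeq X_k$, natural in $[k]$.
\end{prop}

\begin{proof}
Put $Y^{k,l}=\Map([l],\cW_k)$, a union of components of $\Map([k]\times[l],\cQ)$. The map $\ell$ induces $Y^{k,l}\to X^{k,l}$. Taking homotopy colimits over $l$ and using Lemma~\ref{lem:tame}, we obtain a natural map $|\cW_k|\to X_k$ that extends $\ell\colon Z_k\to X_k$.

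Let $K\subset Z_k$ be the space of chains $c_0\to\dots\to c_k$ of maps in $R$ with $c_0$ a trivial edge. These are the simplices of $X_{2k+1}$ whose edges $(i,i+1)$ are trivial for $i\le k$. By Lemma~\ref{lem:triv}(a), $\ell\colon K\to X_k$ is an equivalence. It now suffices to show that $K\to|\cW_k|$ is an equivalence.

By Theorem~\ref{thm:std}(e), we need only show that for each object $a$ of $\cW_k$, the space of morphisms $c\to a$ with $c\in K$ is contractible. The space of maps $c_0\to a_0$ in $L$ with $c_0$ trivial is contractible, by Lemma~\ref{lem:triv}(a). Each further step amounts to factoring $c_{i-1}\to a_{i-1}\to a_i$ as a map in $R$ followed by a map in $L$. This is a contractible choice by Lemma~\ref{lem:ofs}.
\end{proof}

\subsection{Comparing with an ordinary category}

As in \cite{BK11}, we rectify by means of presheaves. Let $\cM$ be the category of simplicial presheaves on a simplicial category presenting $\cQ$, with the injective model structure. It is a combinatorial simplicial model category in which every object is cofibrant, and it presents the presheaf $\infty$-category $\mathcal P(\cQ)$. Let $\cC\subset\cM$ be the full subcategory of fibrant objects that are weakly equivalent to representables. Let $w$ consist of the maps of $\cC$ that represent morphisms of $L$. This class has the two-out-of-six property.

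\begin{prop}\label{prop:rect}
There is an equivalence $|w\cC^{[k]}|\simeq|\cW_k|$, natural in $[k]$.
\end{prop}

\begin{proof}
Let $B^{k,l}$ be the category whose objects are the chains of $l$ morphisms in $w\cC^{[k]}$, and whose morphisms are objectwise weak equivalences of $\cM$. Waldhausen's swallowing lemma \cite[Lemma 1.6.5]{Wal85} gives $|w\cC^{[k]}|\simeq\hocolim_l|B^{k,l}|$. Apply Theorem~\ref{thm:std}(f) with $D=[k]\times[l]$. Passing to objectwise fibrant diagrams does not change the homotopy type, since fibrant replacement is functorial. Restricting to the relevant components, we find that the natural map $|B^{k,l}|\to Y^{k,l}$ is an equivalence.
\end{proof}

\begin{prop}\label{prop:lifts}
The functor $d_1\colon w\cC^{[2]}\to w\cC^{[1]}$ lifts paths.
\end{prop}

\begin{proof}
Let $H$ be $L$ or $R$. In $\mathcal P(\cQ)$, let $H^\perp$ be the class of maps right orthogonal to $H$, and let $\overline H$ be the class of maps left orthogonal to $H^\perp$. The class $\overline H$ is closed under pushouts and transfinite composition, and $H^\perp$ is closed under pullbacks and composition.

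Represent the morphisms of $H$ by a set of cofibrations of $\cM$. Apply the small object argument to their pushout-products with the maps $\partial\Delta^n\to\Delta^n$, together with the generating acyclic cofibrations. This gives a functorial factorization on $\cM$, which we call the $H$-factorization. For a map with fibrant target, its first factor lies in $\overline H$, and its second factor is a fibration lying in $H^\perp$. Moreover, by Lemma~\ref{lem:ofs} we have $R\subset L^\perp$ and $L\subset R^\perp$. So any factorization of a map between representables as a map in $\overline H$ followed by a map in $H^\perp$ is equivalent to its factorization in $\cQ$ with left class $H$.

To lift forward, take $a\to c\to b$ and a morphism $(a\to b)\to(a'\to b')$ of $w\cC^{[1]}$. Factor $a\to c$ functorially as a cofibration $a\to\tilde c$ followed by an acyclic fibration. Then take the $L$-factorization
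\[ a'\amalg_a\tilde c\longrightarrow c'\longrightarrow b'. \]
The pushout is a homotopy pushout and $a\to a'$ is in $L$, so $\tilde c\to c'$ is in $\overline L$. Since $c'\to b'$ is in $L^\perp$, the object $c'$ lies in $\cC$ and the map $\tilde c\to c'$ lies in $w$. The required lift is
\[ (a\to c\to b)\longleftarrow(a\to\tilde c\to b)\longrightarrow(a'\to c'\to b'). \]

To lift backward, take $a'\to c'\to b'$ and a morphism $(a\to b)\to(a'\to b')$. Factor $c'\to b'$ functorially as an acyclic cofibration $c'\to\tilde c$ followed by a fibration. Then take the $R$-factorization
\[ a\longrightarrow c\longrightarrow b\times_{b'}\tilde c. \]
The pullback is a homotopy pullback and $b\to b'$ is in $L\subset R^\perp$, so $c\to\tilde c$ is in $R^\perp$. Since $a\to c$ is in $\overline R$, the object $c$ lies in $\cC$ and the map $c\to\tilde c$ lies in $w$. The required lift is
\[ (a\to c\to b)\longrightarrow(a'\to\tilde c\to b')\longleftarrow(a'\to c'\to b'). \]
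Both constructions are functorial, and the maps they induce lie in $w$ by two-out-of-three.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rezk}]
Given $X$, which we may take to be Reedy fibrant, let $\cA=\Ar(\cC)$. Example~\ref{ex:arrow} and Propositions~\ref{prop:W} and~\ref{prop:rect} give $\sw\cA\simeq X$. The weak equivalences of $\cA$ have the two-out-of-six property, and $d_1$ lifts paths by Proposition~\ref{prop:lifts}.
\end{proof}

\appendix
\stepcounter{section}
\section*{Appendix: Some results on simplicial sets and $\infty$-categories}

We first state the standard facts used above.

\begin{thm}\label{thm:std}
The following hold.
\begin{enumerate}
\item[(a)] The last vertex map, from the nerve of the category of simplices of a simplicial set $K$ to $K$, is a natural weak equivalence \cite[Theorem 18.9.3]{Hir03}.
\item[(b)] For a diagram of small categories $W$ indexed by $I$, there is a natural weak equivalence $\hocolim_I|W|\to|\int_IW|$ \cite{Tho79}.
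\item[(c)] Let $\pi\colon\cX\to\cY$ be a map of simplicial sets. Suppose that for all $\Delta^m\to\Delta^n\to\cY$ the map $\Delta^m\times_\cY\cX\to\Delta^n\times_\cY\cX$ is a weak equivalence. Then the fibers of $\pi$ over vertices are its homotopy fibers \cite[Lemma 1.4.B]{Wal85}.
\item[(d)] Two subcategories of an $\infty$-category that contain the equivalences form a factorization system if and only if each morphism has a contractible space of factorizations as a map in the first followed by a map in the second \cite[Proposition A.0.4]{BS22}; see also \cite[\S2]{Jur25}.
\item[(e)] A functor of $\infty$-categories $K\to\cW$ is a weak homotopy equivalence if $K\times_\cW\cW_{/a}$ is weakly contractible for every object $a$ \cite[\S4.1]{Lur09}.
\item[(f)] Let $\cM$ be a combinatorial simplicial model category presenting $\cM_\infty$, and let $D$ be a small category. The nerve of the category of objectwise weak equivalences in $\cM^D$ is naturally equivalent to $\Map(D,\cM_\infty)$; see \cite[Proposition 1.3.4.25]{Lur17} together with \cite[Theorem 8.3]{Rez01} and \cite{BK11}.
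\end{enumerate}
\end{thm}

Finally, we give the three deferred proofs.

\begin{proof}[Proof of Lemma~\ref{lem:tame}]
For a simplicial set $K$, let $X'(K)\subset X(K\times\Delta^1)$ consist of the components in which the edges $\{v\}\times\Delta^1$ are trivial. We claim that $X(K)\to X'(K)$ is a weak equivalence. By Reedy fibrancy, both sides take colimits to limits and monomorphisms to fibrations, so we may assume that $K=\Delta^k$.

The usual decomposition of the prism writes $X'(\Delta^k)$ as an iterated homotopy pullback over $X_k$ of spaces $U_0,\dots,U_k$. Here $U_i\subset X_{k+1}$ consists of the simplices with trivial edge $(i,i+1)$, and the maps to $X_k$ are $d_i$ and $d_{i+1}$. These maps are retractions of $s_i\colon X_k\to U_i$, so they are weak equivalences by Lemma~\ref{lem:triv}(a). The claim follows.

By iteration, $X_k$ maps by a weak equivalence to the part of $X([k]\times[1]^l)$ in which the edges of the cubes $\{i\}\times[1]^l$ are trivial. Since $[l]$ is a retract of $[1]^l$, the map $X_k\to X^{k,l}$ is a retract of this one.
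\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sharp}]
Let $E\to\Delta^n$ be a pullback of $\pi$, and write $E_S$ for its restriction to a face $S$. Lift forward the homotopy from the identity of $\Delta^n$ to the constant map at $n$. We obtain homotopies $\id\leftarrow G\to F$ of self-maps of $E$, which preserve $E_{\{n\}}$, and $F$ takes values in $E_{\{n\}}$. So $E_{\{n\}}\to E$ is a weak equivalence. Dually, so is $E_{\{0\}}\to E$.

Applying this to the face $\{0,\dots,i\}$, we see by two-out-of-three that $E_{\{i\}}\to E$ is a weak equivalence for every $i$. Hence $\pi$ satisfies the hypothesis of Theorem~\ref{thm:std}(c), and so does every base change of $\pi$. A pullback square along $\pi$ therefore induces equivalences on homotopy fibers.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:Ar}]
The family determines objects $F(x,y)$ and maps $F(x,y)\to F(x,y')$ and $F(x,y')\to F(x',y')$, since the elements involved in each form a chain. We are forced to define $F(x,y)\to F(x',y')$ as their composite.

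Consider a further morphism $(x',y')\to(x'',y'')$. The chain $x\le x'\le y'\le y''$ lets us replace the path $F(x,y')\to F(x',y')\to F(x',y'')$ by the path through $F(x,y'')$. The chains $x\le y\le y'\le y''$ and $x\le x'\le x''\le y''$ then show that $F$ preserves the composite. By construction, $F$ restricts to the given family.
\end{proof}

\end{document}
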